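\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Bk}{B}
\DeclareMathOperator{\Lay}{E}
\DeclareMathOperator{\Fast}{F^{\ast}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\DD}{\mathfrak{D}}
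\newcommand{\EE}{\mathfrak{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\GT}{\mathfrak{G}_{\mathcal{T}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\nrm}{\mathrel{\lhd}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On subgroup-closed Fitting classes of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryce and Cossey proved that a subgroup-closed Fitting class of finite soluble groups is a saturated formation. We determine how far their theorem extends to arbitrary finite groups. A subgroup-closed Fitting class need not be a formation, but the only obstruction is a non-central Frattini chief factor which comes from a Schur multiplier. In particular, such a class contains all soluble and all simple sections of its members. The theorem holds, with soluble saturation in place of saturation, for the groups with prescribed non-abelian composition factors if and only if these factors have trivial Schur multipliers. Our method also gives a short proof of the original theorem.
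\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, ``group'' means ``finite group''. This paper is concerned with classes of groups which are closed under subgroups and normal products, and with the question whether such a class must also be closed under quotients and Frattini extensions.

A non-empty class $\FF$ is a \emph{Fitting class} if it is closed under normal subgroups and contains every group which is the product of two normal $\FF$-subgroups. It is a \emph{formation} if it is closed under quotients and subdirect products, and it is \emph{saturated} if $G\in\FF$ whenever $G/N\in\FF$ with $N\leq\Phi(G)$. A subgroup-closed Fitting class is closed under subdirect products, so it is a formation precisely when it is closed under quotients. This is a question about the Frattini subgroup, because $G/N\cong U/(U\cap N)$ with $U\cap N\leq\Phi(U)$ for any minimal supplement $U$ to $N$ in $G$.

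Aivazidis and Ballester-Bolinches~\cite{ab} studied the class $\BB$ of groups without Frattini chief factors. They showed that the Frattini extensions of $\BB$-groups form a saturated formation $E_\Phi\BB$, and so removed the hypothesis of solubility from a theorem of Doerk. We take up the corresponding problem for one of the principal results on closure properties of classes of soluble groups.

\begin{theorem}[Bryce and Cossey \cite{bc72,bc82}]\label{bc}
Every subgroup-closed Fitting class of soluble groups is a saturated formation.
\end{theorem}

The theorem has two halves. Saturation was proved in~\cite{bc72} for classes already known to be formations; this half is also the subject of the recent preprint~\cite{imv}, whose text we have not seen. It does not carry over to arbitrary groups. Kamornikov~\cite{kam} showed that a subgroup-closed Fitting formation need not even be solubly saturated, and Ballester-Bolinches and Ezquerro~\cite{be98} characterised those which are saturated (see also \cite[Section~2.5]{classes}). These results assume closure under quotients. That this closure is automatic for soluble groups is the other half, proved ten years later in the long paper~\cite{bc82}. To our knowledge its status for insoluble groups has remained undecided.

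Our first main result applies to all groups. Let $\Lay(G)$ denote the layer of $G$, put $\Lay_p(G)=\Lay(G/O_{p'}(G))$ for a prime $p$, and write $\M(X)$ for the Schur multiplier of $X$.

\begin{theoremA}
Let $\FF$ be a subgroup-closed Fitting class, let $G\in\FF$ and let $N\nrm G$. If $G/N\notin\FF$, then for some prime $p$ the $G$-modules
\[
\Z(\Lay_p(G))\qquad\text{and}\qquad \M(\Lay_p(G/N))
\]
have a common composition factor on which $G$ acts non-trivially.
\end{theoremA}

We call a finite $G$-module \emph{hypercentral} if $G$ acts trivially on all its composition factors.

\begin{corollary}\label{positive}
Let $\FF$ be a subgroup-closed Fitting class, let $G\in\FF$ and let $N\nrm G$. Then $G/N\in\FF$ in each of the following cases:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Every Frattini chief factor of $G$ is central; for instance, $G\in\BB$.
\item The Schur multiplier of every non-abelian chief factor of $G/N$ is hypercentral.
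\end{enumerate}
In particular, $\FF$ contains every soluble section and every simple section of each of its members.
\end{corollary}

Our second main result shows that the obstruction in Theorem~A does occur, and that it occurs for every primitive group of the relevant kind.

\begin{theoremB}
Let $H$ be a group with a unique minimal normal subgroup $R$. Suppose that $R$ is non-abelian and that the $H$-module $\M(R)$ is not hypercentral. Then there are a subgroup-closed Fitting class $\FF$ and a group $G\in\FF$ such that $G/\Phi(G)\cong H$ and $H\notin\FF$.
\end{theoremB}

Thus a subgroup-closed Fitting class need not be a formation. For $H=A_5\wr C_3$ the proof produces the class of all groups whose soluble residual $E$ is a product of components isomorphic to $A_5$ or $\SL_2(5)$, and which induce a $2$-group on $\M(E)$. This class contains $\SL_2(5)\wr C_3$ but not $A_5\wr C_3$. The same example shows that $\BB$ cannot be replaced by $E_\Phi\BB$ in Corollary~\ref{positive}.

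Together, Theorems~A and~B identify the largest quotient-closed class of groups whose members are never lost on passing to a section.

\begin{corollary}\label{exact}
The following are equivalent for a group $H$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item Whenever a quotient of $H$ is a section of a member of a subgroup-closed Fitting class, it belongs to that class.
\item The Schur multiplier of every non-abelian chief factor of $H$ is hypercentral.
\end{enumerate}
\end{corollary}

For example, the symmetric group $S_n$ has these properties if and only if $n\neq 6,7$.

We turn to Frattini extensions. A formation is \emph{solubly saturated} if it contains $G$ whenever it contains $G/\Phi(S)$, where $S$ is the soluble radical of $G$. For classes of soluble groups this is the same as being saturated. If $\mathcal T$ is a class of non-abelian simple groups, let $\GT$ be the class of groups whose non-abelian composition factors all lie in $\mathcal T$.

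\begin{theoremC}
The following are equivalent for a class $\mathcal T$ of non-abelian simple groups:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\FF\cap\GT$ is a formation for every subgroup-closed Fitting class $\FF$.
\item $\FF\cap\GT$ is a solubly saturated formation for every subgroup-closed Fitting class $\FF$.
\item Every group in $\mathcal T$ has trivial Schur multiplier.
\end{enumerate}
\end{theoremC}

Theorem~\ref{bc} is the case in which $\mathcal T$ is empty. Although both of its conclusions fail for arbitrary groups, one of them always implies the other.

\begin{theorem}\label{saturated}
Every saturated subgroup-closed Fitting class is a formation.
\end{theorem}

Our proofs do not use Theorem~\ref{bc}. The main tool is Theorem~\ref{kernel}, which describes the $p$-groups $P$ with $P\rtimes G\in\FF$ and rests on the Chevalley--Warning theorem. The classification of the finite simple groups enters only through the solubility of their outer automorphism groups.

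\section{Notation and Preliminaries}

Unexplained notation follows~\cite{dh} and~\cite{classes}. Groups act on the right. We write $\Fast(G)=\F(G)\Lay(G)$ for the generalised Fitting subgroup, and a \emph{$p$-chief factor} is a chief factor which is a $p$-group. The first lemma lists standard results, which we often use without comment. Part~\ref{schreier} is the Schreier conjecture, a consequence of the classification; for the rest see \cite[Chapter~A]{dh} and \cite[Chapters~1 and~2]{classes}.

\begin{lemma}\label{standard}
Let $G$ be a group, let $N\nrm G$ and let $T$ be a non-abelian simple group.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Phi(N)\leq\Phi(G)$ and $\Phi(G)N/N\leq\Phi(G/N)$. If $N\leq\Phi(G)$, then $\F(G/N)=\F(G)/N$, and $|G|$ and $|G/N|$ have the same prime divisors.
\item\label{fratp} If $N$ is a $p$-subgroup of $\Phi(G)$, then $O_{p'}(G/N)=O_{p'}(G)N/N$, and the automorphisms of $G$ which fix every coset of $N$ form a $p$-group.
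\item A component of $G$ either lies in $N$ or centralises $N$. Also $C_G(\Fast(G))\leq\F(G)$ and $\Z(\Lay(G))\leq\Phi(G)$.
\item\label{diagonal} A subdirect subgroup of $T^k$ is a direct product of diagonal copies of $T$ with pairwise disjoint supports.
\item\label{kk} There is an embedding of $G$ in the regular wreath product $N\wr(G/N)$ which is compatible with the projections onto $G/N$.
\item\label{schreier} $\Out(T)$ is soluble.
\end{enumerate}
\end{lemma}

A group $E$ is \emph{semisimple} if $E=\Lay(E)$. Its universal covering group $\widetilde E$ is the direct product of the universal covering groups of the simple factors of $E/\Z(E)$, and $\M(E)$ is the kernel of $\widetilde E\to E$. Homomorphisms between semisimple groups lift uniquely to their universal covering groups. Hence a group $G$ acting on $E$ acts on $\widetilde E$ and on $\M(E)$, and inner automorphisms of $E$ act trivially on $\M(E)$. If $E_0$ is a $G$-invariant product of components of $E$, then $\M(E_0)$ is a submodule of $\M(E)$. If $Z\leq\Z(E)$ is $G$-invariant, there is an exact sequence of $G$-modules
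\begin{equation}\label{sequence}
1\longrightarrow\M(E)\longrightarrow\M(E/Z)\longrightarrow Z\longrightarrow1 .
\end{equation}

Let $R$ be a chief factor of $G$. If $R$ is abelian, put $\D_G(R)=C_G(R)$; otherwise let $\D_G(R)$ be the kernel of the action of $G$ on the set of simple direct factors of $R$. Let $\D_p(G)$ be the intersection of the subgroups $\D_G(R)$ over all chief factors $R$ of order divisible by $p$.

\begin{lemma}\label{layer}
Let $B\nrm G$ with $B=O^p(B)\leq\D_p(G)$, and let $\overline B$ be the image of $B$ in $G/O_{p'}(G)$. Then $\overline B/\Lay(\overline B)$ is a $p'$-group.
\end{lemma}

\begin{proof}
As $O_{p'}(\overline B)=1$, the group $\F(\overline B)$ is a $p$-group, and $p$ divides $|L/\Z(L)|$ for every component $L$ of $\overline B$. The product of the $G$-conjugates of $L$, taken modulo its centre, is a chief factor of $G$. Hence $B$ normalises $L$. Also $B$ is generated by $p'$-elements and centralises the $p$-chief factors of $G$, so it centralises $\F(\overline B)$. An element of $\overline B$ which induces an inner automorphism on every $L/\Z(L)$ therefore lies in $\Lay(\overline B)C_{\overline B}(\Fast(\overline B))\leq\Fast(\overline B)$. By Lemma~\ref{standard}~\ref{schreier}, $\overline B/\Lay(\overline B)$ is soluble. Its $p$-chief factors are central, so it is $p$-nilpotent. Since $B=O^p(B)$, it is a $p'$-group.
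\end{proof}

\begin{lemma}\label{supplement}
Let $N\nrm G$ and let $P$ be a Sylow subgroup of $N$. Then $N_G(P)$ has a subgroup $Y$ with the following properties:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $G=NY$.
\item $C=(Y\cap C)O$ whenever $O\leq C$ are normal subgroups of $G$ with $[C,N]\leq O$.
\item $Y\cap N$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y\leq G$ satisfies (i) and (ii), and let $Q$ be a Sylow subgroup of $Y\cap N$. Then $N_Y(Q)$ satisfies (i) by the Frattini argument. Let $O$ and $C$ be as in (ii), put $O_1=O\cap N\cap Y$ and let $c\in Y\cap C$. Then $[Q,c]\leq O_1$, so $Q$ and $Q^c$ are Sylow subgroups of $QO_1$, and $c\in(N_Y(Q)\cap C)O_1$. Thus $N_Y(Q)$ also satisfies (ii). Start with $Y=G$ and $Q=P$, and repeat the step until all Sylow subgroups of $Y\cap N$ are normal in $Y$.
\end{proof}

For Theorem~B we need a measure of insolubility which does not increase on passing to subgroups. If $R$ is a non-abelian chief factor of $G$, let $t(R)$ be the order of a simple factor of $R$, and for $S\leq G$ let $\Out_S(R)$ be the image of $S$ in $\Out(R)$. Put $\lambda(G)=1$ if $G$ is soluble. Otherwise define, by induction on $|G|$,
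\[
\lambda(G)=\max_R\; t(R)\,\lambda(\Out_G(R)),
\]
where $R$ runs through the non-abelian chief factors of $G$.

\begin{lemma}\label{lambda}
Let $K$ and $N$ be normal subgroups of $G$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\lambda(G/N)\leq\lambda(G)\leq|G|$, and $\lambda(G/N)=\lambda(G)$ if $N$ is soluble.
\item If $K\cap N=1$, then $\lambda(G)=\max\{\lambda(G/K),\lambda(G/N)\}$.
\item If $G=KN$, then $\lambda(G)\leq\max\{\lambda(K),\lambda(N)\}$.
\item $\lambda(G)\leq\lambda(N)\lambda(G/N)$.
\item If $S\leq G$, then $\lambda(S)\leq\lambda(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|G|$. Parts (i) and (ii) follow from the Jordan--H\"older theorem and the inequality $t(R)|\Out_G(R)|\leq|G|$.

Let $R$ be a non-abelian chief factor of $G$. If $N$ does not centralise $R$, then $R$ is $N$-isomorphic to a direct product of chief factors $R_i$ of $N$, and $\Out_N(R)$ is a subdirect product of the groups $\Out_N(R_i)$. In this case (ii) gives
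\begin{equation}\label{normalbound}
t(R)\lambda(\Out_N(R))\leq\lambda(N).
\end{equation}
If $G=KN$, then $\Out_G(R)$ is the normal product of $\Out_K(R)$ and $\Out_N(R)$, and at least one of $K$ and $N$ does not centralise $R$. So (iii) follows from induction and \eqref{normalbound}. As for (iv), either $N$ centralises $R$, and $R$ is $G$-isomorphic to a chief factor of $G/N$, or else
\[
t(R)\lambda(\Out_G(R))\leq t(R)\lambda(\Out_N(R))\lambda(G/N)\leq\lambda(N)\lambda(G/N).
\]

In (v) we may suppose that $S$ is insoluble. A chief factor of $S$ at which $\lambda(S)$ is attained is $S$-isomorphic to a section of some non-abelian chief factor $R$ of $G$, and then $\lambda(S)=\lambda(S/C_S(R))$. Factoring out $C_G(R)$, we may assume that $R\nrm G$ and $\Out_G(R)\cong G/R$. Now $S\cap R$ is a subdirect product of groups of order at most $t(R)$. By (i), (ii), (iv) and induction,
\[
\lambda(S)\leq\lambda(S\cap R)\lambda(SR/R)\leq t(R)\lambda(G/R)\leq\lambda(G).\qedhere
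\]
\end{proof}

\section{Admissible groups}\label{admissible}

In this section $\FF$ is a fixed subgroup-closed Fitting class. If $G\in\FF$ acts on a group $P$, we say that $P$ is \emph{admissible} for $G$ when $P\rtimes G\in\FF$. Our aim is to show that the admissible $p$-groups are governed by a single normal subgroup of $G$.

The first two lemmas record familiar ways of building normal products; for the background see \cite{hawkes}, \cite{bc72} and~\cite{dh}.

\begin{lemma}\label{central}
If $G\in\FF$ and $Z\leq\Z(G)$, then $G/Z\in\FF$.
\end{lemma}

\begin{proof}
We may assume that $n=|Z|\geq2$. Let $D=\{(z_1,\dots,z_n)\in Z^n: z_1\cdots z_n=1\}$. Then $G^n/D$ is a product of $n$ normal subgroups isomorphic to $G$, so it lies in $\FF$. The image in $G^n/D$ of the diagonal subgroup is isomorphic to $G/Z$.
\end{proof}

\begin{lemma}\label{operations}
Let $G\in\FF$.
\begin{enumerate}[label={\upshape(\roman*)}]
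\item Normal subgroups of $G$ are admissible. So are $G$-invariant subgroups and direct products of admissible groups.
\item\label{pullback} If $X\in\FF$ and $X\to G$ is a homomorphism, then every group admissible for $G$ is admissible for $X$.
\item\label{twoactions} Suppose that $G\times G$ acts on $P$ and that $P$ is admissible for both direct factors. Then $P$ is admissible for the diagonal subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N\nrm G$, then $N\rtimes G$ embeds in $G\times G$. Also $(P\times Q)\rtimes G$ embeds in $(P\rtimes G)\times(Q\rtimes G)$, and $P\rtimes X$ embeds in $(P\rtimes G)\times X$. This gives (i) and (ii). In (iii), $P\rtimes(G\times G)$ is the product of the normal $\FF$-subgroups $P\rtimes(G\times1)$ and $P\rtimes(1\times G)$.
\end{proof}

For the rest of the section let $p$ be a prime dividing the order of some member of $\FF$. Then $C_p\in\FF$. It follows that $\FF$ contains all $p$-groups, since these embed in iterated wreath products of copies of $C_p$, which are generated by subnormal subgroups of order $p$.

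For $G\in\FF$, let $\Bk_p(G)$ be the intersection of the kernels of all admissible $\Fp G$-modules. Lemma~\ref{operations}~\ref{pullback} shows that
\begin{equation}\label{monotone}
\theta(\Bk_p(X))\leq\Bk_p(G)\quad\text{for every homomorphism $\theta\colon X\to G$ of $\FF$-groups.}
\end{equation}
The tensor power argument in the next proof is classical; compare~\cite{bk}.

\begin{lemma}\label{modules}
Let $G\in\FF$ and let $V$ be an $\Fp G$-module centralised by $\Bk_p(G)$. Then $V$ is admissible, and $\Bk_p(V\rtimes G)\leq\Bk_p(G)$.
\end{lemma}

\begin{proof}
Put $B=\Bk_p(G)$, $A=G/B$ and $m=|A|$. The trivial module is admissible, and by Lemma~\ref{operations} so are submodules, direct sums and tensor products of admissible modules. Taking a suitable direct sum, we find an admissible module $U$ with a vector $u$ whose stabiliser in $G$ is $B$. The $m$ vectors $(1,u^a)\in\Fp\oplus U$, for $a\in A$, span distinct lines. For each of them there is a product of $m-1$ linear forms which vanishes at all the others but not at it. So their $(m-1)$th tensor powers are linearly independent, and they span a copy of the regular module $\Fp A$. Thus $\Fp A$ is admissible. Since $V$ embeds in a free $\Fp A$-module, $V$ is admissible.

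Let $X=V\rtimes G$ act on $W=V\oplus\Fp$ by $(w,c)^v=(w+cv,c)$ and $(w,c)^g=(w^g,c)$, for $v\in V$ and $g\in G$. Then $W\rtimes X$ is the product of the normal $p$-subgroup $WV$ and the normal subgroup $(V\oplus0)X\cong(V\oplus V)\rtimes G$. Hence $W$ is admissible for $X$. Its kernel is $C_G(V)$, so $\Bk_p(X)\leq G$. Applying \eqref{monotone} to the projection $X\to G$ gives $\Bk_p(X)\leq B$.
\end{proof}

\begin{lemma}\label{extension}
Let $P$ and $L$ be normal subgroups of a group $X$, where $P$ is a $p$-group and $P\cap L=1$. If $X/P\in\FF$ and $\Bk_p(X/P)\leq LP/P$, then $X\in\FF$ and $\Bk_p(X)\leq L$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. If $P$ is not elementary abelian, let $Z=\Omega_1(\Z(P))$. Induction gives $X/Z\in\FF$ and $\Bk_p(X/Z)\leq LZ/Z$, and a second application, with $Z$ in place of $P$, gives the result.

Suppose that $P$ is elementary abelian, and put $G=X/P$ and $A=X/LP$. By Lemma~\ref{standard}~\ref{kk} there are an $\Fp A$-module $V$ and an embedding $X/L\to V\rtimes A$ of the form $xL\mapsto v(x)\cdot xLP$. Since $P\cap L=1$, the map $x\mapsto v(x)\cdot xP$ embeds $X$ in $V\rtimes G$. This group lies in $\FF$ by Lemma~\ref{modules}, so $X\in\FF$. If $x\in\Bk_p(X)$, then its image lies in $\Bk_p(V\rtimes G)\leq\Bk_p(G)$. Thus $v(x)$ is trivial and $x\in LP$, which means that $x\in L$.
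\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{kernel}
Let $G\in\FF$ and $B=\Bk_p(G)$. Then $B=O^p(B)$, and a $p$-group on which $G$ acts is admissible if and only if it is centralised by $B$. In particular, $B$ centralises $O_p(G)$.
\end{theorem}

\begin{proof}
Put $B_0=O^p(B)$ and $X=\{(g,hB_0)\in G\times G/B_0: gB=hB\}$. Lemma~\ref{extension}, applied to the normal subgroups $1\times B/B_0$ and $B\times1$, gives $X\in\FF$ and $\Bk_p(X)\leq B\times1$. By \eqref{monotone}, the map $g\mapsto(g,gB_0)$ takes $B$ into $B\times1$. Hence $B=B_0$, and $B$ is generated by $p'$-elements.

If $B$ centralises a $p$-group $P$ on which $G$ acts, then Lemma~\ref{extension}, with $X=P\rtimes G$ and $L=B$, shows that $P$ is admissible.

Suppose that the converse is false, and let $P$ be an admissible $p$-group of least order which is not centralised by $B$. As $B$ is generated by $p'$-elements, it does not centralise $[P,B]$. So $P=[P,B]$. By minimality $B$ centralises $\Phi(P)$. The centraliser of $\Phi(P)$ in $P\rtimes G$ is normal, so it contains $[P,B]=P$, and therefore $\Phi(P)\leq\Z(P)$. Note that $B$ acts non-trivially on $V=P/\Phi(P)$. We shall construct an abelian admissible $p$-group which has $V$ as a quotient.

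Put $A=G/B$ and $m=|A|$. Consider pairs $(Q,Z)$ in which $Q$ is an admissible $p$-group, $Z$ is a $G$-invariant subgroup of $\Z(Q)$ centralised by $B$, and $Q/Z$ is elementary abelian. One such pair is $(P,\Phi(P))$. Given a pair $(Q,Z)$, there are two commuting actions of $G$ on the group $Q^A$ of functions $f\colon A\to Q$, in which $g$ sends $f$ to
\[
a\mapsto f(a)^g\qquad\text{and}\qquad a\mapsto f(ag^{-1})
\]
respectively. With the first action $Q^A$ is a direct power of $Q$, and with the second it is centralised by $B$. So it is admissible for both. By Lemma~\ref{operations}~\ref{twoactions} it is admissible for the action
\[
f^g(a)=f(ag^{-1})^g.
\]
The fixed points of this action in $Z^A$ are the functions $a\mapsto z^a$ with $z\in Z$. They form a central subgroup $D$ of $Q^A\rtimes G$ of order $|Z|$. By Lemma~\ref{central}, $Q^+=Q^A/D$ is admissible. With $Z^+=Z^A/D$ we obtain a new pair $(Q^+,Z^+)$, and
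\[
Q^+/Z^+\cong(Q/Z)\otimes\Fp A,\qquad |Z^+|=|Z|^{m-1}.
\]

Let $|\Phi(P)|=p^e$, and apply this construction $k\geq1$ times to $(P,\Phi(P))$. The result is a pair $(Q,Z)$ with
\[
Q/Z=V\otimes(\Fp A)^{\otimes k},\qquad |Z|=p^{e(m-1)^k}.
\]
Commutation in $Q$ induces an $\Fp$-bilinear map $\beta\colon Q/Z\times Q/Z\to\Omega_1(Z)$. Let $v_1,\dots,v_d$ be a basis of $V$, and let $W$ be the space of fixed points of $G$ in $(\Fp A)^{\otimes k}$. Since $A$ has $m^{k-1}$ orbits on $A^k$, we have $\dim W=m^{k-1}$. The conditions
\[
\beta(v_i\otimes w,\,v_j\otimes w)=1\qquad(1\leq i,j\leq d)
\]
on $w\in W$ amount to at most $d^2e(m-1)^k$ homogeneous quadratic equations over $\Fp$. Choose $k$ so large that
\[
m^{k-1}>2d^2e(m-1)^k.
\]
The Chevalley--Warning theorem says that homogeneous polynomials of positive degree over a finite field have a common non-zero root whenever the number of variables exceeds the sum of their degrees. So there is a solution $w\neq0$.

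Now $V\otimes w$ is a submodule of $Q/Z$ isomorphic to $V$, and its preimage $Y$ in $Q$ is abelian and admissible. Some $p'$-element of $B$ acts non-trivially on $V$, hence on $Y$, and hence on $\Omega_1(Y)$. But $\Omega_1(Y)$ is an admissible $\Fp G$-module, which contradicts the definition of $B$.
\end{proof}

The next lemma is what allows us to pass to quotients.

\begin{lemma}\label{quotient}
Let $G\in\FF$ and let $N$ be a normal $p$-subgroup of $G$ with $N\cap\Bk_p(G)=1$. Then $G/N\in\FF$.
\end{lemma}

\begin{proof}
Put $B=\Bk_p(G)$, $H=G/N$, $E=G/B$ and $A=G/NB$, and let bars denote images in $A$. We identify $G$ with $\{(h,e)\in H\times E:\bar h=\bar e\}$. Then $B=\{(h,1):\bar h=1\}$.

Let $X$ be the subgroup of $E\wr A$ consisting of the pairs $(f,a)$ with $a\in A$ and $f\colon A\to E$ such that $\overline{f(x)}$ is independent of $x$. The multiplication is
\[
(f,a)(f',a')=\bigl(x\mapsto f(x)f'(xa),\;aa'\bigr).
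\]
The map $\pi(f,a)=(\overline{f(1)},a)$ is an epimorphism $X\to A\times A$ whose kernel is a $p$-group. Choose a function $s\colon A\to E$ with $\overline{s(x)}=x$. Then
\[
\sigma(a)=\bigl(x\mapsto s(x)^{-1}s(xa),\;a\bigr)
\]
defines a homomorphism $\sigma\colon A\to X$ with $\pi\sigma(a)=(a,a)$. Now put
\[
Y=\bigl\{(h_1,h_2,x_1,x_2)\in H^2\times X^2:\ \pi(x_1)=(\bar h_1,\bar h_2),\ \pi(x_2)=(\bar h_2,\bar h_1)\bigr\}.
\]
The map $h\mapsto(h,h,\sigma(\bar h),\sigma(\bar h))$ embeds $H$ in $Y$, so it is enough to show that $Y\in\FF$.

The projection $Y\to H\times H$ is onto, and its kernel is a $p$-group. Thus $Y$ is the normal product of the preimages $Y_1$ and $Y_2$ of $H\times1$ and $1\times H$, and $Y_1\cong Y_2$ by symmetry. In an element of $Y_1$ the entry $x_1$ has the form $(f,1)$, and
\[
(h,1,(f,1),x_2)\mapsto(h,f(1))
\]
is an epimorphism $Y_1\to G$ whose kernel $P$ is a $p$-group. It maps the normal subgroup $L=\{(h,1,1,1):\bar h=1\}$ of $Y_1$ isomorphically onto $B$. By Lemma~\ref{extension}, $Y_1\in\FF$. Hence $Y\in\FF$.
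\end{proof}

\begin{remark}
The main theorem of~\cite{bc82} follows already. Suppose that $G\in\FF$ is a soluble group of least order with a quotient outside $\FF$. Then $G/N\notin\FF$ for some minimal normal subgroup $N$, say a $p$-group. Put $O=O_{p'}(G)$ and $B=\Bk_p(G)$. If $O\nleq\Phi(G)$, then $G/O$ is a quotient of a proper subgroup of $G$, so $G/O\in\FF$ and $BO/O\leq\Bk_p(G/O)$. If $O\leq\Phi(G)$, then $O_p(G/O)=O_p(G)O/O$. In both cases Theorem~\ref{kernel} shows that $B$ centralises $O_p(G/O)$. Hence $BO/O$ is a $p$-group, and so $B\leq O$. Lemma~\ref{quotient} now gives the contradiction $G/N\in\FF$.
\end{remark}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~A]
Put $H=G/N$ and assume that $H\notin\FF$. We first replace $G$ by a Frattini extension of $H$ which has many admissible modules. A minimal normal subgroup in the kernel of this extension will be the required composition factor.

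\emph{Step 1: construction of the extension.} List as $(p_j,R_j)$, $1\leq j\leq n$, all pairs in which $R_j$ is a chief factor of $G$ and $p_j$ is a prime dividing $|R_j|$. Put $N_j=\D_G(R_j)N$, and let $P_j$ be a Sylow $p_j$-subgroup of $N_j$. Also put $N_0=N$, and let $P_0$ be any Sylow subgroup of $N$. For $0\leq j\leq n$ let $Y_j\leq N_G(P_j)$ be a supplement to $N_j$ as in Lemma~\ref{supplement}.

Let $j\geq1$ and write $R_j=A_1/A_2$. Since $A_1\leq N_j$, the group $(P_j\cap A_1)A_2/A_2$ is a Sylow $p_j$-subgroup of $R_j$. It equals $R_j$ if $R_j$ is abelian, and otherwise it meets every simple factor of $R_j$ non-trivially. Hence $C_G(P_j)\leq\D_G(R_j)$. Now $P_j$ is admissible for $N_G(P_j)$, and so for $Y_j$. Theorem~\ref{kernel} yields $\Bk_{p_j}(Y_j)\leq N_j$. Therefore the regular module $W_j=\mathbb F_{p_j}[G/N_j]$ is admissible for $Y_j$. As $N\leq N_j$, the group $H$ acts on $W=W_1\times\dots\times W_n$.

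Define
\[
X=\{(y_0,\dots,y_n)\in Y_0\times\dots\times Y_n:\ y_jN_j=y_0N_j\text{ for all }j\}.
\]
Then $X\in\FF$, and $(y_0,\dots,y_n)\mapsto y_0N$ is an epimorphism $X\to H$ with nilpotent kernel $K=\prod_j(Y_j\cap N_j)$. The action of $X$ on $W_j$ through $H$ agrees with its action through $Y_j$. So $W\rtimes X\in\FF$ by Lemma~\ref{operations}.

Consider the sections $S/S_0$ of $X$ such that $X=SK$, $S_0\leq K$ and $W\rtimes(S/S_0)\in\FF$. Let $\Gamma=S/S_0$ be one of least order, and let $J=(S\cap K)/S_0$. Then $\Gamma\in\FF$ and $\Gamma/J\cong H$, so $J\neq1$. By minimality $J$ has no proper supplement in $\Gamma$, that is, $J\leq\Phi(\Gamma)$.

Let $U\leq J$ be a minimal normal subgroup of $\Gamma$, say a $p$-group. It is centralised by $J$, so it is an irreducible module for $H$, and thus for $G$. It is also a minimal normal subgroup of $W\rtimes\Gamma$, and $(W\rtimes\Gamma)/U\notin\FF$ by the choice of $\Gamma$. Lemma~\ref{central} shows that $G$ acts non-trivially on $U$. Lemma~\ref{quotient} shows that $U\leq\Bk_p(W\rtimes\Gamma)$. Writing $B=\Bk_p(\Gamma)$, we deduce from \eqref{monotone} that $U\leq B$.

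\emph{Step 2: $U$ is a composition factor of $\M(\Lay_p(H))$.} If $p_j=p$, then $B$ centralises $W_j$. Thus
\begin{equation}\label{image}
\text{the image of $B$ in $H$ lies in $\D_G(R_j)N/N$ whenever $p_j=p$.}
\end{equation}
If $R_j$ lies above $N$, then $N\leq\D_G(R_j)$, so this image lies in $\D_p(H)$. Moreover $B$ centralises $O_p(J)$ by Theorem~\ref{kernel}. Hence $B=O^p(B)\leq\D_p(\Gamma)$. Let bars denote images in $\Gamma/O_{p'}(\Gamma)$. By Lemma~\ref{layer},
\begin{equation}\label{inlayer}
U\cong\overline U\leq\Lay(\overline B).
\end{equation}
Now $\overline J$ is a normal $p$-subgroup of $\overline\Gamma$ contained in $\Phi(\overline\Gamma)$. By Lemma~\ref{standard}~\ref{fratp}, $O_{p'}(\overline\Gamma/\overline J)=1$, and so $\overline\Gamma/\overline J\cong H/O_{p'}(H)$. The image $E$ of $\Lay(\overline B)$ in this group is a normal product of components, and the kernel of $\Lay(\overline B)\to E$ is central and contains $\overline U$. By \eqref{sequence}, $U$ is a composition factor of $\M(E)$, which is a submodule of $\M(\Lay_p(H))$.

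\emph{Step 3: $U$ is a composition factor of $\Z(\Lay_p(G))$.} Put $O=O_{p'}(G)$ and $\Lambda/O=\Lay_p(G)$. Let $S_1$ be the preimage of $\Lambda N/N$ in $S$, let $L$ be the smallest normal subgroup of $S_1$ with $p$-soluble quotient, and let $L_1=LS_0/S_0\nrm\Gamma$. We claim that $U\leq L_1$.

The $\Gamma$-conjugates of a component of $\overline B$ give rise to a non-abelian chief factor $R$ of $\Gamma$ whose order is divisible by $p$ and which is not centralised by $B$. Since $J$ is nilpotent, we may regard $R$ as a chief factor of $G$ above $N$. By \eqref{image}, none of the subgroups $\D_G(R_j)$ with $p_j=p$ centralises $R$. The group $G/C_G(R)$ has a unique minimal normal subgroup, and this subgroup is perfect. So if two normal subgroups of $G$ do not centralise $R$, neither does their commutator subgroup, nor their intersection. It follows that $\D_p(G)$ does not centralise $R$, and the same is then true of $O^p(\D_p(G))$. By Lemma~\ref{layer}, $O^p(\D_p(G))\Lambda/\Lambda$ is a $p'$-group. Since $p$ divides $|R|$, the group $\Lambda$ does not centralise $R$. Hence $S_1$ does not, and since $R$ is not $p$-soluble, neither does $L$. Therefore $\overline{L_1}$ contains every component of $\overline B$. By \eqref{inlayer}, $U\leq L_1O_{p'}(\Gamma)$, and the claim follows because $U$ is a $p$-group.

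As $S_0\leq K$, we have $U\leq L_1\cap J=(L\cap K)S_0/S_0$. Thus $U$ is $S$-isomorphic to a chief factor of $S$ below $L\cap K$.

For $0\leq j\leq n$ let $\Lambda_j/O$ be the product of those components of $G/O$ which do not lie in $N_jO/O$. Then $\Lambda_j\nrm G$, $[\Lambda_j,N_j]\leq O$ and $\Lambda N_j=\Lambda_jN_j$. By the choice of $Y_j$ we have $\Lambda_j=(Y_j\cap\Lambda_j)O$, so Dedekind's law gives
\[
Y_j\cap\Lambda N_j=(Y_j\cap\Lambda_j)(Y_j\cap ON_j).
\]
The second factor is $p$-soluble, because $Y_j\cap N_j$ is nilpotent. The projection of $S_1$ to $Y_j$ lies in $Y_j\cap\Lambda N_j$, and so the projection of $L$ lies in $\Lambda_j$. Consequently
\[
L\cap K\leq\prod_{j=0}^n(\Lambda_j\cap N_j).
\]
Put $Z_j=(\Lambda_j\cap N_j)O/O$. The natural map $L\cap K\to\prod_jZ_j$ has a $p'$-group as its kernel, so $U$ is an $S$-composition factor of some $Z_j$. Since $[\Lambda_j,N_j]\leq O$, the group $Z_j$ lies in $\Z(\Lay_p(G))$ and is centralised by $N_j$. Hence $S$ acts on $Z_j$ through the epimorphism $S\to H\to G/N_j$. So $U$ is a $G$-composition factor of $Z_j$, and the proof is complete.
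\end{proof}

\begin{proof}[Proof of Corollary~\ref{positive}]
In case (1), $\Z(\Lay_p(G))$ is hypercentral for every $p$, because it lies in $\Phi(G/O_{p'}(G))$. In case (2), let $E=\Lay_p(G/N)$. Then $E/\Z(E)$ is a direct product of chief factors $R_i$ of $G/N$, and by \eqref{sequence} $\M(E)$ embeds in the hypercentral module $\prod_i\M(R_i)$. In both cases Theorem~A gives $G/N\in\FF$. Soluble groups and simple groups satisfy the condition in (2), which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $T$ be a simple factor of $R$, and put $n=\lambda(H/R)$. For an abelian group $A$ write $A_p$ for its Sylow $p$-subgroup. By hypothesis there is a prime $p$ such that the group induced by $H$ on $\M(R)_p$ is not a $p$-group.

We need three auxiliary classes. Let $\EE$ be the class of groups whose non-abelian composition factors have order less than $|T|$. It is closed under subgroups, quotients and extensions. Let $\DD$ be the class of groups $X$ having a normal $\EE$-subgroup $Y$ with $\lambda(X/Y)\leq n$. Let $\HH$ be the class of $p$-groups if $n=1$, and the class of groups $X$ with $\lambda(X)<n$ if $n>1$. By Lemma~\ref{lambda}, $\DD$ and $\HH$ are subgroup-closed Fitting formations. Moreover $X\in\DD$ if $X/Y\in\DD$ for some normal $\EE$-subgroup $Y$, and $X\in\HH$ if $X/O_p(X)\in\HH$. We also note that
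\begin{equation}\label{small}
\text{if $X\in\DD$ has a chief factor $R'\cong T^k$, then $\Out_X(R')\in\HH$.}
\end{equation}
Indeed, in that case $|T|\,\lambda(\Out_X(R'))\leq n$, which in particular forces $n>1$.

Call a normal subgroup $E$ of a group $X$ a \emph{base} of $X$ if:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $E$ is semisimple and $E/\Z(E)\cong T^k$ for some $k\geq0$;
\item $X/E\in\DD$;
\item the group induced by $X$ on $\M(E)_p$ lies in $\HH$.
\end{enumerate}
Let $\FF$ be the class of groups which have a base. If $E$ is a base of $X$, then the residual $X^{\DD}$ is a perfect normal subgroup of $E$. It is therefore a product of components of $E$, and so is itself a base.

\emph{$\FF$ is subgroup-closed.} Let $E$ be a base of $X$, let $S\leq X$, and consider the image of $S\cap E$ in $E/\Z(E)=T^k$. Let $D$ be its projection to the product of those factors onto which it maps surjectively, and $D_1$ its projection to the product of the others. By Lemma~\ref{standard}~\ref{diagonal}, $D$ is a direct product of diagonal copies of $T$ with disjoint supports, while $D_1\in\EE$. These groups have no common composition factor, so the image of $S\cap E$ is $D\times D_1$.

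Let $E_0=(S\cap E)^{\EE}$. This is a perfect normal subgroup of $S$ which maps onto $D$ with central kernel, so it satisfies (a). It satisfies (b) because $S/(S\cap E)\in\DD$. The inclusion $E_0\to E$ lifts to an $S$-equivariant homomorphism $\widetilde E_0\to\widetilde E=\widetilde T^k$. The lift embeds the direct factors of $\widetilde E_0$ diagonally with disjoint supports, so it is injective. Hence $\M(E_0)$ embeds in $\M(E)$ as an $S$-module, and (c) holds. Thus $S\in\FF$.

\emph{$\FF$ is closed under normal products.} Let $X=X_1X_2$ with $X_i\nrm X$ and $X_i\in\FF$. Put $E_i=X_i^{\DD}$ and $E=E_1E_2$. Then $E$ is a normal product of components of $X$ satisfying (a), and (b) holds because $\DD$ is a Fitting formation. For (c) it suffices, by symmetry, to show that $X_1$ induces an $\HH$-group on $\M(E)_p$.

Let $E_3$ be the product of the components of $E$ which do not lie in $E_1$. Since $\widetilde E=\widetilde E_1\times\widetilde E_3$, the module $\M(E)/\M(E_1)$ embeds in
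\[
\Z(\widetilde E_3)=\M(R_1)\times\dots\times\M(R_s),
\]
where $R_1,\dots,R_s$ are the products of the $X_1$-orbits of simple factors of $E_3/\Z(E_3)$. A component of $E_3$ either centralises $X_1$ or lies in $X_1$. So each $R_i$ is either centralised by $X_1$ or $X_1$-isomorphic to a chief factor of $X_1/E_1\in\DD$. By \eqref{small}, $X_1$ induces an $\HH$-group on each $\M(R_i)$, and hence on $\M(E)_p/\M(E_1)_p$. It does so on $\M(E_1)_p$ as well. The automorphisms of $\M(E)_p$ which are trivial on both of these modules form a $p$-group, and (c) follows.

\emph{$H$ does not belong to $\FF$.} A base of $H$ would be $1$ or $R$. The first is impossible, since $H$ has no non-trivial normal $\EE$-subgroup and $\lambda(H)\geq|T|n>n$. Let $C=C_H(\M(R)_p)$. If $n=1$, then $H/C\notin\HH$ by the choice of $p$. Suppose that $n>1$. Since $\M(T)_p\neq1$, the group $C$ normalises every simple factor of $R$. It contains $R$, and $C_H(R)=1$, so $C/R$ is soluble by Lemma~\ref{standard}~\ref{schreier}. Thus $\lambda(H/C)=n$, and again $H/C\notin\HH$. So $R$ is not a base.

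Finally, let $Y$ be a minimal supplement to $R$ in $H$. Then $Y\cap R$ is nilpotent, so $\lambda(Y)=n$ and $Y\in\DD$. As $\M(\widetilde R)=1$, the group $\widetilde R\rtimes Y$ has $\widetilde R$ as a base, and it maps onto $RY=H$. Let $G$ be a subgroup of it which is minimal subject to mapping onto $H$. Then $G\in\FF$, and the kernel of $G\to H$ lies in $\Phi(G)$. Since $\Phi(H)=1$, we have $G/\Phi(G)\cong H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Condition (2) is inherited by quotients, so it implies (1) by Corollary~\ref{positive}. If (2) fails for a chief factor $R$, then Theorem~B applies to $H/C_H(R)$, and (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Clearly (2) implies (1). Suppose that $T\in\mathcal T$ and $\M(T)\neq1$, and let $q$ be a prime not dividing $|\M(T)|$. Then Theorem~B applies to $H=T\wr C_q$, and the group $G$ which it provides lies in $\GT$. So (1) implies (3).

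Assume (3), and let $\FF$ be a subgroup-closed Fitting class. By Corollary~\ref{positive}, $\FF\cap\GT$ is a formation. Suppose that it is not solubly saturated. Let $G$ be a group of least order such that $G/\Phi(S)\in\FF\cap\GT$ but $G\notin\FF$, where $S$ is the soluble radical of $G$. If $1\neq K\nrm G$, then $\Phi(S)K/K$ lies in the Frattini subgroup of the soluble radical of $G/K$, so $G/K\in\FF$ by minimality. Hence $G$ has a unique minimal normal subgroup $N$. It lies in $\Phi(S)$, so it is a $p$-group for some prime $p$, and $p$ divides $|S/N|$. By (3) every component of $G$ is simple. The uniqueness of $N$ now gives $\Lay(G)=1$. So $P=O_p(G)$ equals $\Fast(G)$, and $C_G(P)\leq P$.

Let $B/N=\Bk_p(G/N)$. By Theorem~\ref{kernel}, $B$ centralises $P/N=\F(S/N)$, and so $[B,S]\leq B\cap S\leq P$. Let $x$ be a $p'$-element of $B$. It centralises $S/P$ and the $p$-group $P/N$, hence it centralises $S/N$. By Lemma~\ref{standard}~\ref{fratp} it centralises $S$. Thus $x\in C_G(P)\leq P$, and $x=1$. So $B$ is a $p$-group, and Theorem~\ref{kernel} gives $\Bk_p(G/N)=1$. Lemma~\ref{extension}, with $L=1$, yields $G\in\FF$. This contradiction proves (2).
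\end{proof}

\begin{proof}[Proof of Theorem~\ref{saturated}]
Let $\FF$ be a saturated subgroup-closed Fitting class, and suppose that $G\in\FF$ has least order among the members with a quotient outside $\FF$. Then $G/N\notin\FF$ for some minimal normal subgroup $N$. By minimality $N$ has no proper supplement, so $N\leq\Phi(G)$ and $N$ is a $p$-group for some prime $p$.

By a theorem of Griess and Schmid~\cite{gs} (see also \cite[Appendix~$\beta$]{dh}), since $p$ divides $|G|$, there is a group $X$ with an elementary abelian normal $p$-subgroup $A\leq\Phi(X)$ such that $X/A\cong G$ and $C_G(A)\leq O_{p',p}(G)$. As $\FF$ is saturated, $X\in\FF$. Let $B=\Bk_p(X)$. By Theorem~\ref{kernel}, $B$ centralises $A$ and $B=O^p(B)$. So $BA/A$ is $p$-nilpotent, and hence a $p'$-group. Thus $B\cap A$ is a central Sylow $p$-subgroup of $B$. It is a direct factor of $B$, and is therefore trivial. The preimage of $N$ in $X$ is a normal $p$-subgroup meeting $B$ trivially, and Lemma~\ref{quotient} gives $G/N\in\FF$, a contradiction.
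\end{proof}

\end{document}
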